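# A short proof of the variable-length source dispersion theorems with side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai and Tan found the second-order asymptotics of variable-length compression with side information, under maximum and average error criteria. We give one short proof of both theorems. It uses counting, Jensen's inequality and a third-order Taylor expansion, and it quotes no limit theorem or concentration inequality. The remainder is explicit and uniform in the error probability. In the maximum-error theorem, one finite third moment replaces the two almost-sure boundedness hypotheses.

## 1. Setting and results

### The problem

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d., with $X_i$ in a countable set and $Y_i$ in an arbitrary measurable space. Let $p(x\mid y)$ be the conditional probability mass function. Write $\log=\log_2$ and $x_+=\max(x,0)$, and put
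$$
Z_i=-\log p(X_i\mid Y_i),\qquad H=\mathbb E Z_1,\qquad S=\sum_{i=1}^n Z_i=-\log p(X^n\mid Y^n).
$$

An encoder sees $(X^n,Y^n)$ and sends a binary string, possibly empty, whose length we call $\ell$. There is no prefix condition. A decoder sees the string and $Y^n$, and outputs $\hat X^n$. Both may use randomness $U$ independent of the source. Our converse allows $U$ to be shared, while our code uses it only at the encoder, so the result holds under either convention.

We treat the two error criteria together through the following notation.

- **Maximum error:** $\mathbb P'$ and $\mathbb E'$ denote probability and expectation conditional on $Y^n$.
- **Average error:** $\mathbb P'=\mathbb P$ and $\mathbb E'=\mathbb E$.

In either case, for $0\le\varepsilon\le1$, let $L^*=L^*(n,\varepsilon)$ be the infimum of $\mathbb E\ell$ over codes satisfying
$$
\mathbb P'(\hat X^n\ne X^n)\le\varepsilon\quad\text{almost surely.}
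$$
Define
$$
\xi_i=Z_i-\mathbb E'Z_i,\qquad v_i=\mathbb E'\xi_i^2,\qquad \tau_i=\mathbb E'|\xi_i|^3,\qquad V=\mathbb Ev_1,\qquad T=\mathbb E\tau_1 .
$$
For maximum error, $V$ is the conditional information variance $V_{\rm c}=\mathbb E\operatorname{Var}(Z_1\mid Y_1)$. For average error, it is the unconditional variance $V_{\rm u}=\operatorname{Var}Z_1$.

Let $N$ be a standard normal variable, with density $\varphi$ and distribution function $\Phi$. Put $f(\varepsilon)=\varphi(\Phi^{-1}(\varepsilon))$, with $f(0)=f(1)=0$.

### Previous results

Sakai and Tan [1, Theorems 1 and 2] proved that, for each fixed $\varepsilon\in[0,1]$,
$$
L^*=n(1-\varepsilon)H-\sqrt{nV}\,f(\varepsilon)+O(\log n). \tag{1}
$$
For average error they assume $T<\infty$. For maximum error they assume that, for some constants $c>0$ and $C<\infty$,
$$
\text{(a)}\quad v_1\ge c\ \text{ a.s.},\qquad\qquad \text{(b)}\quad \tau_1\le C\ \text{ a.s.}
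$$
A separate argument removes (a) when the side-information alphabet is finite [1, Proposition 3].

The case without side information is due to Kostina, Polyanskiy and Verdú [2]. For that case, Sakai, Yavas and Tan [3] identified the remainder as $-\frac{1-\varepsilon}{2}\log n+O(1)$ when $\varepsilon>0$, $V>0$ and Cramér's condition holds. So the order of the remainder in (1) cannot be improved.

The proofs in [1] and [2] first determine an exactly optimal code. They then locate a quantile of $S$ with the Berry–Esseen theorem, and integrate the tail of $S$ with the non-uniform Berry–Esseen theorem. For maximum error, [1] also uses Bernstein's inequality. I know of no other proof of the theorems with side information.

### What is new

The main contribution is the elementary proof in Section 2. It gives the following stronger statement.

**Theorem.** *Under either criterion, suppose that $H$ and $T$ are finite. Then for all $n\ge1$ and all $\varepsilon\in[0,1]$,*
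$$
\Bigl|L^*-n(1-\varepsilon)H+\sqrt{nV}\,f(\varepsilon)\Bigr|
\le 4+2\log(1+nH)+\frac TV+\frac Tq\,(1+\ln n),
$$
*where $q=\mathbb E\min(v_1,1)$. If $V=0$, the last two terms are omitted.*

Since (b) implies $T<\infty$, this contains Theorems 1 and 2 and Proposition 3 of [1]. The degenerate case $H=\infty$ is settled at the end of Section 2.

The proof rests on two observations. First, up to $O(\log n)$, the optimal length is determined by the function $t\mapsto\mathbb E'(t-S)_+$ through a supremum over $t$. A uniform approximation of this function therefore suffices, and no quantile has to be estimated. Second, replacing the summands of $S$ by Gaussians one at a time changes this function by $O(1/k)$, on average, at step $k$. The total is $O(\log n)$, which (1) already allows.

## 2. Proof

Put $\alpha=1-\varepsilon$ and
$$
K=\sup_{t\in\mathbb R}\,\bigl\{\alpha t-\mathbb E'(t-S)_+\bigr\}.
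$$
Because $S\ge0$, the supremum may be restricted to $t\ge0$, and $K\ge0$. By continuity it may also be restricted to rational $t$, so $K$ is measurable.

### Step 1. From codes to $K$

**Lemma 1.** *With no moment assumptions, $\mathbb EK\le nH$ and*
$$
L^*\le \mathbb EK\le L^*+2\log(1+L^*)+2 .
$$

*Proof.* For every event $B$ and every $t$,
$$
S\mathbf 1_B\ge t\mathbf 1_B-(t-S)_+,\quad\text{with equality if }\{S<t\}\subseteq B\subseteq\{S\le t\}. \tag{2}
$$
Apply $\mathbb E'$ and take the supremum over $t\ge0$. This gives
$$
\mathbb E'[S\mathbf 1_B]\ge K\qquad\text{whenever }\mathbb P'(B)\ge\alpha. \tag{3}
$$
Taking $B$ to be the whole space gives $\mathbb EK\le nH$.

*Converse.* Take an admissible code, and put
$$
B=\{\hat X^n=X^n\},\qquad D=S-\ell-2\log(1+\ell).
$$
Condition on $Y^n$ and $U$. The code is then deterministic, so correctly decoded source words have distinct codewords. At most $2^j$ of these codewords have length $j$. The factor $2^S$ cancels the probability of each source word, so
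$$
\mathbb E[\mathbf 1_B2^D\mid Y^n,U]\le\sum_{j\ge0}2^j\cdot\frac{2^{-j}}{(1+j)^2}<2 .
$$
Since $D\le2^D$, we have
$$
S\mathbf 1_B\le\ell+2\log(1+\ell)+\mathbf 1_B2^D .
$$
By (3) and Jensen's inequality, $\mathbb EK\le\mathbb E\ell+2\log(1+\mathbb E\ell)+2$. Now take the infimum over codes.

*Achievability.* We first find an event $A$, known to the encoder, with $\mathbb P'(A)=\alpha$ and $\mathbb E'[S\mathbf 1_A]\le K$.

If $\alpha=1$, take the whole space, since then $K=\sup_t\mathbb E'\min(S,t)=\mathbb E'S$. If $\alpha<1$, let $\eta=\min\{t\ge0:\mathbb P'(S\le t)\ge\alpha\}$, a measurable function of $Y^n$. With $U$ uniform on $[0,1]$, and with the convention $0/0=0$, put
$$
A=\{S<\eta\}\cup\Bigl\{S=\eta,\ U<\frac{\alpha-\mathbb P'(S<\eta)}{\mathbb P'(S=\eta)}\Bigr\}.
$$
Then $\mathbb P'(A)=\alpha$, and the equality case of (2) gives $\mathbb E'[S\mathbf 1_A]=\alpha\eta-\mathbb E'(\eta-S)_+\le K$.

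Given $Y^n$, list the source words of positive conditional probability in decreasing order of probability, breaking ties by a fixed enumeration. The $r$th word has probability at most $1/r$, so the rank $R$ of $X^n$ satisfies $R\le2^S$. List the binary strings by length, so that the $r$th has length $\lfloor\log r\rfloor$.

The encoder sends the $R$th string on $A$, and the empty string otherwise. The decoder maps the $r$th string to the $r$th word. This code is correct on $A$ and has $\ell\le S\mathbf 1_A$. Hence $L^*\le\mathbb EK$. ∎

### Step 2. Replacing the summands by Gaussians

For $s\ge0$, put $g_s(x)=\mathbb E(x-\sqrt s\,N)_+$.

**Lemma 2.** *Let $\xi_1,\dots,\xi_n$ be any independent centred variables, with variances $v_k$ and finite third absolute moments $\tau_k$. Put $s_k=v_1+\dots+v_k$ and $s_0=0$. Then for every real $x$,*
$$
\bigl|\mathbb E(x-\xi_1-\dots-\xi_n)_+-g_{s_n}(x)\bigr|\le2+\sum_{k=1}^n\frac{\tau_k}{1+s_{k-1}} .
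$$

*Proof.* For $s>0$ we have $g_s'(y)=\Phi(y/\sqrt s)$, so $|g_s'''(y)|=|\varphi'(y/\sqrt s)|/s\le1/s$. Variances of independent Gaussians add, so $g_{s+v_k}(y)=\mathbb Eg_s(y-\sqrt{v_k}\,N)$.

The variables $\xi_k$ and $\sqrt{v_k}\,N$ have the same first two moments. Taylor's formula for $g_s$ at $y$ therefore gives
$$
\bigl|\mathbb Eg_s(y-\xi_k)-g_{s+v_k}(y)\bigr|\le\frac{\tau_k+v_k^{3/2}\,\mathbb E|N|^3}{6s}\le\frac{\tau_k}s, \tag{4}
$$
where we used $v_k^{3/2}\le\tau_k$ and $\mathbb E|N|^3<2$.

For $0\le k\le n$, let
$$
a_k=\mathbb E\,g_{1+s_k}(x-\xi_{k+1}-\dots-\xi_n).
$$
Condition on $\xi_{k+1},\dots,\xi_n$ and apply (4) with $s=1+s_{k-1}$. This gives $|a_{k-1}-a_k|\le\tau_k/(1+s_{k-1})$.

Finally, $|g_{1+s}-g_s|\le(\sqrt{1+s}-\sqrt s)\,\mathbb E|N|\le1$ for all $s\ge0$. So $a_0$ is within $1$ of $\mathbb E(x-\xi_1-\dots-\xi_n)_+$, and $a_n$ is within $1$ of $g_{s_n}(x)$. Adding these bounds proves the lemma. ∎

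The Gaussian version of the supremum defining $K$ is
$$
\sup_x\,\{\alpha x-g_s(x)\}=-\sqrt s\,f(\varepsilon). \tag{5}
$$
Indeed, if $s>0$ and $0<\alpha<1$, the function is concave with derivative $\alpha-\Phi(x/\sqrt s)$. Its maximum is at $x=\sqrt s\,\Phi^{-1}(\alpha)$, where
$$
g_s(x)=x\,\Phi(x/\sqrt s)+\sqrt s\,\varphi(x/\sqrt s)=\alpha x+\sqrt s\,f(\varepsilon).
$$
In the remaining cases both sides of (5) are zero. To see this, note that $\alpha x\le x_+\le g_s(x)$, and take $x=0$ if $s=0$, $x\to-\infty$ if $\alpha=0$, and $x\to+\infty$ if $\alpha=1$.

Under $\mathbb P'$, the variables $\xi_i=Z_i-\mathbb E'Z_i$ are independent and centred. Substitute $t=\mathbb E'S+x$ in the definition of $K$. Since Lemma 2 is uniform in $x$, (5) gives
$$
\bigl|K-\alpha\,\mathbb E'S+\sqrt{s_n}\,f(\varepsilon)\bigr|\le2+\sum_{k=1}^n\frac{\tau_k}{1+s_{k-1}}\qquad\text{a.s.} \tag{6}
$$

### Step 3. Averaging over the side information

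Under either criterion the pairs $(v_i,\tau_i)$ are i.i.d., being functions of $Y_i$ or constants. If $V=0$, they all vanish, and (6) and Lemma 1 prove the theorem. So assume $V>0$, which implies $q>0$. We use symmetry twice, again with $0/0=0$.

First, put $w_i=\min(v_i,1)$. By independence and symmetry,
$$
\mathbb E\frac{\tau_k}{1+s_{k-1}}
=\frac Tq\,\mathbb E\frac{w_k}{1+s_{k-1}}
\le\frac Tq\,\mathbb E\frac{w_k}{w_1+\dots+w_k}
\le\frac T{qk}. \tag{7}
$$

Second,
$$
\sqrt{nV}\ \ge\ \mathbb E\sqrt{s_n}
\ =\ n\,\mathbb E\frac{v_1}{\sqrt{s_n}}
\ \ge\ n\,\mathbb E\frac{v_1}{\sqrt{v_1+nV}}
\ \ge\ \sqrt{nV}-\frac TV. \tag{8}
$$
The first inequality is Jensen's. The second is Jensen's conditional on $v_1$, using $\mathbb E[s_n\mid v_1]\le v_1+nV$. The third follows from $\mathbb Ev_1^{3/2}\le T$ and
$$
\frac1{\sqrt{v_1+nV}}\ge\frac1{\sqrt{nV}+\sqrt{v_1}}\ge\frac{\sqrt{nV}-\sqrt{v_1}}{nV}.
$$

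Take expectations in (6), and use (7), (8) and $0\le f\le1$. We obtain
$$
\bigl|\mathbb EK-\alpha nH+\sqrt{nV}\,f(\varepsilon)\bigr|\le2+\frac TV+\frac Tq\,(1+\ln n).
$$
By Lemma 1, $0\le\mathbb EK-L^*\le2\log(1+nH)+2$. This proves the theorem. ∎

**Infinite entropy.** Hypotheses (a) and (b) involve only centred conditional moments, so they allow $\mathbb E'Z_1<\infty$ a.s. with $H=\infty$. The estimates (6)–(8) do not use $H<\infty$, and they show that $K-\alpha\mathbb E'S$ is integrable. For $\varepsilon<1$ it follows that $\mathbb EK=\infty$, and Lemma 1 gives $L^*=\infty$. For $\varepsilon=1$ we have $L^*=0$. So (1) holds in this case too, with $0\cdot\infty=0$.

## 3. Comparison and credit

**What has been removed.** The proof above replaces Proposition 1 and Lemmas 1–7 of [1], whose proofs include its Appendices A and C–G.

| Task | Sakai and Tan [1] | This paper |
|---|---|---|
| One-shot converse | Successive modifications of an arbitrary code, majorization, and the Alon–Orlitsky bound | One weighted count of codewords |
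| Gaussian approximation | Quantile and tail estimates, quoting the uniform and non-uniform Berry–Esseen theorems | The Taylor estimate (4), summed over $k$ |
| Mean of $\sqrt{s_n}$ | Bernstein's inequality, with error $O(\sqrt{\log n})$ | The chain (8), with error $O(1)$ |
| Vanishing conditional variances | A separate argument, for finite side-information alphabets | The chain (7), for all alphabets |

We do not recover the exact one-shot formulas of [1], or the $O(1)$ remainders in its intermediate expansions of cutoff entropies. Neither is needed for (1).

**Wider scope.** Under either criterion, $T\le8\,\mathbb EZ_1^3$ by the inequalities of Minkowski and Jensen. So the single condition $\mathbb EZ_1^3<\infty$, which is the average-error hypothesis of [1], gives both expansions. This covers every finite source alphabet with arbitrary side information. It also gives the maximum-error expansion for the example in [1, Appendix B], which is presented there as lying outside the scope of [1, Theorem 1].

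**Sources of the ideas.** The ingredients are classical, and each was proved above in the form needed.

- The bound $R\le2^S$ is Wyner's [4]. The code that discards words of large information content is that of [2], and $\mathbb EK$ equals the corresponding cutoff entropy of [1].
- The converse is a weighted Kraft inequality, in the spirit of Leung-Yan-Cheong and Cover [5].
- The formula for $K$ is the lower-tail form of the Rockafellar–Uryasev formula for conditional value at risk [6]. Rio [7] obtained normal approximations of that quantity from transport bounds in the central limit theorem.
- Lemma 2 uses Lindeberg's replacement method [8], with the Gaussians already inserted providing the smoothing, as in Bolthausen [9]. Röllin [10] gives related Wasserstein bounds for martingales.
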